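# Symbols along arcs: a pseudodifferential calculus on arbitrary subanalytic sets

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Nazaikinskii, Savin and Sternin [NSS] construct zero-order pseudodifferential operators with a parameter on a compact stratified manifold with an iterated cone–edge metric. Their main theorem identifies these operators, modulo compact ones, with the compatible twisted homogeneous symbols. It implies that operators with invertible symbols are Fredholm. The symbols are obtained by dilating about fixed points, so the conical structure is essential.

**Best previous results.** Symbol calculi and Fredholm criteria are known for:

- piecewise smooth manifolds [PS], iterated wedges [AG], iterated fibred cusps [DLR] and particular cuspidal wedges [RST];
- large classes of Lie manifolds and groupoids [ALN, CNQ];
- singular integrals on Carleson curves [BK], and the double layer operator on locally dilation invariant Lipschitz boundaries [CHPV].

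In dimension greater than one, these results start from a prescribed local model or from a resolution by a manifold with corners. To my knowledge, none applies to a general real algebraic set with its induced geometry. There is also an abstract Fredholm theory of band-dominated matrices on discrete metric spaces [LS, SW], which does not treat singular sets or singular integrals.

**What is new.** We prove the symbol isomorphism, and a necessary and sufficient Fredholm criterion, on *every* semialgebraic or compact subanalytic set. More generally, we do so on every set definable in an o-minimal expansion of the real field. No condition is imposed on the singularities.

The calculus contains all singular integrals with smooth odd homogeneous kernels, and any prescribed finite set of bounded definable multipliers, continuous or not. The symbols are explicit rescaled limits along arcs, and they form a finite hierarchy (Theorem B). The general theorem behind this (Theorem A) also covers the spaces and operators of [NSS] (Theorem C). Section 7 shows that dilations about fixed points do not suffice, even for an algebraic curve.

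The Fredholm part of Theorem A adapts the method of Lindner–Seidel [LS] and Špakula–Willett [SW]. Almost diagonal wavelet matrices are classical in Calderón–Zygmund theory; see [D, MiS]. All our algebras are norm closed. We make no claim about smooth subalgebras on the new spaces.

## 2. Definitions and results

**Frames.** Fix $1\le d\le N$, $L\ge1$, and linear maps $\pi_1,\dots,\pi_q:\mathbb R^N\to\mathbb R^d$ with $\pi_i\pi_i^*=1$. A *frame* is a family $F=(F_i)_{i\in I}$, $I\subset\{1,\dots,q\}$, of $L$-Lipschitz maps $F_i:\mathbb R^d\to\mathbb R^N$ with $\pi_iF_i=\mathrm{id}$. The $i$-th copy of $\mathbb R^d$ is a *sheet*. Images of sheets may touch or overlap. Put
$$H_F=\bigoplus_{i\in I}L^2(\mathbb R^d)\subset L^2(\mathbb R^d)^q .$$

A *sheeted set* $X$ is a frame together with measurable subsets $E_i$ of its sheets. Let $p$ be multiplication by $(1_{E_i})$, and put $L^2(X)=pH_F$.

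**Rescaling.** Let $G$ be the group of maps $g=(x,r):y\mapsto(y-x)/r$, where $x\in\mathbb R^N$ and $r>0$. It acts by
$$(gF)_i(u)=\frac{F_i(\pi_ix+ru)-x}{r},\qquad (U_gf)_i(u)=r^{d/2}f_i(\pi_ix+ru),\qquad gA=U_gAU_g^* .$$

We write $F^n\to F$ if $F_i^n\to F_i$ pointwise for $i\in I$ and $|F_i^n(0)|\to\infty$ for $i\notin I$. An absent sheet counts as $|F_i(0)|=\infty$. For uniformly bounded operators $A_n$ on $H_{F^n}$, we write $A_n\to A$ if $\langle A_nf,f'\rangle\to\langle Af,f'\rangle$ for all $f,f'\in H_F$.

**Tame operators.** All cubes are axis-parallel. A *grid* consists of nested lattice tilings of each sheet by cubes of side $\lambda2^{-j}$, $j\in\mathbb Z$, for some $\lambda\in[1,2]$.

For a cube $Q$, let $\Delta_Q$ be the Haar projection onto the mean-zero functions supported in $Q$ and constant on its $2^d$ children. For each grid these projections are orthogonal and sum to $1$.

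Let $\ell_Q$ be the side of $Q$, and let $x_Q\in\mathbb R^N$ be the image of its centre. The *distance* between two cubes is the hyperbolic distance between their points $(x_Q,\ell_Q)$ in the upper half-space. It is $G$-invariant. A ball of radius $R$ contains at most $n(R)$ cubes of a grid, uniformly in the frame and the grid. We also regard $g_Q=(x_Q,\ell_Q)$ as an element of $G$.

An operator $A$ has *width* $\le R$ if $\Delta_{Q'}A\Delta_Q=0$ whenever $\operatorname{dist}(Q,Q')>R$. In that case
$$\|A\|\le n(R)\sup_{Q,Q'}\|\Delta_{Q'}A\Delta_Q\|. \tag{1}$$
A bounded set of operators, possibly on different frames, is *tame* if for every $\varepsilon>0$ there is an $R$ such that each member is within $\varepsilon$ of an operator of width $\le R$. Sums, products and adjoints of tame sets are tame. By Lemma 1, the choice of grids is immaterial.

**The calculus.** Fix a frame $F$ and a finite-dimensional parameter space $V$, possibly $0$. Let $\mathfrak B$ be the algebra of tame, weakly continuous families $(A(v))_{v\in V}$ on $H_F$. It contains the ideal $\mathcal K=C_0(V,\mathcal K(H_F))$.

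A *compactification* consists of a compact metrizable $G$-space $Z$, a continuous equivariant map $z\mapsto F_z$ to frames, and a continuous map $\zeta:V\to Z$ with $F_{\zeta(v)}=F$. Its set of *blow-ups* is the closed invariant set
$$Z_\infty=\{\lim g_n\zeta(v_n):\ (g_n,v_n)\to\infty\text{ in }G\times V\}.$$

Let $\Psi(Z)$ consist of those $A\in\mathfrak B$ for which there are operators $\sigma_z(A)$, $z\in Z_\infty$, such that
$$g_nA(v_n)\to\sigma_z(A)\quad\text{whenever }(g_n,v_n)\to\infty\text{ and }g_n\zeta(v_n)\to z .$$
Let $\Sigma(Z)$ consist of the tame families $(a_z)_{z\in Z_\infty}$, with $a_z$ acting on $H_{F_z}$, that satisfy

- *homogeneity:* $a_{gz}=ga_z$;
- *compatibility:* $a_{z_n}\to a_z$ whenever $z_n\to z$.

By Lemma 2, $\mathfrak B$, $\Psi(Z)$ and $\Sigma(Z)$ are $C^*$-algebras.

Suppose $X$ is a sheeted set with $p\in\Psi(Z)$. Then $\sigma_z(p)$ is a strong limit of indicator functions, so it defines a sheeted set $X_z$. Put $\Psi(X,Z)=p\Psi(Z)p$ and $\Sigma(X,Z)=\sigma(p)\Sigma(Z)\sigma(p)$.

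**Theorem A.** *The sequence*
$$0\to C_0\big(V,\mathcal K(L^2(X))\big)\to\Psi(X,Z)\xrightarrow{\ \sigma\ }\Sigma(X,Z)\to0$$
*is exact. An operator $A$ is invertible modulo the ideal if and only if every $\sigma_z(A)$ is invertible on $L^2(X_z)$. No uniform bound on the inverses is required. The quotient norm of $A$ is $\max_z\|\sigma_z(A)\|$.*

For $V=0$, invertibility modulo the ideal is the Fredholm property. For norm-continuous families it is the Fredholm property with parameter of [NSS].

**Theorem B.** *Let $X\subset\mathbb R^N$ be any definable set of dimension $d\ge1$, with Hausdorff measure $\mathcal H^d$. Let $a_1,\dots,a_l$ be bounded definable functions on $X$. Then $X$ can be presented as a sheeted set, and has a compactification $Z$ with $V=0$ and $p\in\Psi(Z)$, such that the following hold.*

1. *$\Psi(X,Z)$ contains $a_1,\dots,a_l$ and all operators*
$$T_kf(x)=\mathrm{p.v.}\int_Xk(x-y)f(y)\,d\mathcal H^d(y)$$
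*with $k\in C^\infty(\mathbb R^N\setminus0)$ odd and homogeneous of degree $-d$. The symbol of $T_k$ is the same singular integral on $X_z$, plus the jump terms in (5) where sheets have merged.*

2. *The blow-ups are exactly the limits $\lim_{t\to0}\gamma(t)\zeta$ along definable arcs $\gamma(t)=(x(t),r(t))\to\infty$ in $G$. Hence, for $A\in\Psi(X,Z)$,*
$$\operatorname{spec}_{\rm ess}A=\bigcup_\gamma\operatorname{spec}\sigma_\gamma(A),\qquad \|A\|_{\rm ess}=\max_\gamma\|\sigma_\gamma(A)\| .$$

3. *Let $s(z)$ be the dimension of the stabilizer $G_z$. If $z'\in\overline{Gz}\setminus Gz$, then $s(z')>s(z)$. If $z$ has at least one sheet, the identity component of $G_z$ is $W$ or $W\rtimes\mathbb R_+$, where $W$ is a translation group of dimension at most $d$. Thus the symbol has at most $d+2$ levels. On the level $s=d+1$ it is a matrix Fourier multiplier, homogeneous of degree zero.*

For compact $X$ one may include the coordinates among the $a_i$, and then $C(X)\subset\Psi(X,Z)$. Invariance under $W\rtimes\mathbb R_+$ becomes the twisted homogeneity of [NSS] after a Fourier transform along $W$. Blow-ups without dilation symmetry have no counterpart in [NSS].

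**Theorem C.** *Let $\mathcal M$ be a compact stratified manifold of pure dimension $d\ge1$ in the sense of [NSS]. There are a sheeted set $X$ and a unitary $L^2(\mathcal M)\cong L^2(X)$ under which $\Psi(V,\mathcal M)\subset p\mathfrak Bp$. Every countable subset of $\Psi(V,\mathcal M)$ lies in $\Psi(X,Z)$ for some $Z$.*

On such operators our symbol and that of [NSS] have the same kernel, so each determines the other.

## 3. Tame operators

**Lemma 1.** *(a) Tameness does not depend on the grids. In particular, the $G$-orbit of a tame set is tame.*

*(b) A bounded set of operators is tame if there are $C,\varepsilon>0$ such that the following hold. Here $B$ is any member or its adjoint, and $Q,Q'$ are any cubes of equal side $\ell$, on sheets $i,i'$.*

- *(i) If $\delta=\operatorname{dist}(F_i(Q),F_{i'}(Q'))\ge\ell$ and $f$ is supported in $Q$, then $Bf$ has Lipschitz constant at most $C\delta^{-d-1}\|f\|_1$ on $Q'$.*
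- *(ii) For each $m\ge0$, $B1_Q$ is within $C2^{-\varepsilon m}\ell^{d/2}$ in $L^2(Q')$ of a function that is constant on each of the $2^{md}$ congruent subcubes of $Q'$.*

*Proof.* Let $\Delta_j$ be the sum of the $\Delta_Q$ of generation $j$.

(a) Let primes refer to a second grid. Take a unit vector $h\in\operatorname{ran}\Delta_Q$, with $Q$ of generation $j$, and let $m\ge0$. The function $\Delta'_{j+m}h$ is $O(\ell_Q^{-d/2})$. It is supported within $O(2^{-m}\ell_Q)$ of the boundaries of the children of $Q$. These supports have bounded overlap as $Q$ varies. Together with symmetry, this gives $\|\Delta'_{j'}\Delta_j\|\lesssim2^{-|j-j'|/2}$.

For fixed $j'-j$, these operators have mutually orthogonal ranges and mutually orthogonal initial spaces. Hence $I_M=\sum_{|j-j'|\le M}\Delta'_{j'}\Delta_j$ tends to $1$ in norm, uniformly in the grids. If $B$ has width $\le R$ in the first grid, then $I_MBI_M^*$ has width bounded in terms of $R$ and $M$ in the second.

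(b) Assume $\varepsilon\le1$. For $Q,Q'$ of generation $j$ and $m\ge0$, we have
$$\|1_{Q'}\Delta_{j+m}B\Delta_Q\|\lesssim2^{-\varepsilon m}\big(1+|x_Q-x_{Q'}|/\ell_Q\big)^{-d-1}.$$
For distant cubes this follows from (i). For nearby cubes it follows from (ii), applied to their children.

Only $O(M^d)$ cubes $Q'$ of generation $j$ satisfy $|x_Q-x_{Q'}|\le M\ell_Q$. By Schur's test and orthogonality in $j$, deleting all terms with $m>M$ or $|x_Q-x_{Q'}|>M\ell_Q$ costs $O(2^{-\varepsilon M}+M^{-1})$ in norm. Terms with $m<0$ are treated through $B^*$. What remains has bounded width. ∎

**Lemma 2.** *Let $(A_n)$ be a tame sequence on frames $F^n$. Along a subsequence, $F^n\to F$ and $A_n\to A$. Whenever this holds, $A_nf\to Af$ and $A_n^*f\to A^*f$ in norm for all $f\in H_F$. The limits of a tame set form a tame set.*

*Proof.* The subsequence exists by Arzelà–Ascoli and weak compactness. Use the standard grid, and choose $B_n$ of width $\le R$ with $\|A_n-B_n\|\le\varepsilon$. Any subsequence has a further subsequence with $B_n\to B$. Then $B$ has width $\le R$ and $\|A-B\|\le\varepsilon$.

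Fix a cube $Q$ on a sheet of $F$. For large $n$, the cubes of $F^n$ within distance $R$ of $Q$ lie in a fixed finite set of cubes on sheets of $F$. So $B_n\Delta_Q\to B\Delta_Q$ in norm. Therefore $\limsup\|A_nf-Af\|\le2\varepsilon\|f\|$. The same argument applies to adjoints. ∎

In particular, limits of tame sequences respect products and adjoints.

**Hulls.** Every countable set $\{A_1,A_2,\dots\}\subset\mathfrak B$ lies in some $\Psi(Z)$. Take for $Z$ the closure of the set of tuples $(gF,gA_1(v),gA_2(v),\dots)$.

To see that $Z$ is metrizable, put $e_i=(1+|F_i(0)|)^{-1}$. Convergence is equivalent to convergence of the coordinates
$$e_i,\qquad e_i^2F_i(u),\qquad e_ie_{i'}\langle A_kf,f'\rangle ,$$
where $u$ is rational and $f,f'$ run through countable dense sets on sheets $i,i'$. Lemma 2 gives compactness. The action is continuous because $U_g$ is strongly continuous.

**Lemma 3.** *There are continuous $G$-invariant functions $\kappa_M$ of two points of the half-space, vanishing beyond a distance $R_M$, with the following property. If $\Phi_M(A)$ has blocks $\kappa_M(Q,Q')\Delta_{Q'}A\Delta_Q$, then $\Phi_M(A)\to A$ as $M\to\infty$, uniformly on tame sets and uniformly in the grid.*

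*Moreover, given a tame set and $\varepsilon>0$, there is an $R$ with the following property. For every member $A$ and every $f\ne0$, some restriction $f'\neq0$ of the Haar expansion of $f$ to a set of diameter $\le R$ satisfies*
$$\|Af'\|^2/\|f'\|^2\le\|Af\|^2/\|f\|^2+\varepsilon. \tag{2}$$

*Proof.* Choose $\tau$ uniformly in $[0,M)$. Cut the half-space into slabs $e^{\tau+Mk}\le\ell<e^{\tau+M(k+1)}$. Cut the $k$-th slab by a uniformly shifted lattice of cubes of side $e^{\tau+M(k+2)}$ in $\mathbb R^N$. The cells have diameter at most some $R_M$, and the law of the partition is $G$-invariant.

Let $\kappa_M(P,P')$ be the probability that $P$ and $P'$ share a cell. For $\operatorname{dist}(P,P')\le R$ we have
$$1-\kappa_M(P,P')\le C_R\operatorname{dist}(P,P')/M .$$
This also gives continuity, because $|\kappa_M(P,P'')-\kappa_M(P',P'')|\le1-\kappa_M(P,P')$.

For a cell $c$, put $P_c=\sum_{Q\in c}\Delta_Q$. Then $\Phi_M(A)=\mathbb E\sum_cP_cAP_c$, so $\Phi_M$ is a contraction. By (1), $\Phi_M(A)\to A$ uniformly on bounded sets of fixed width, and hence on tame sets.

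For large $M$ we therefore have
$$\mathbb E\sum_c\|AP_cf\|^2=\langle\Phi_M(A^*A)f,f\rangle\le\|Af\|^2+\varepsilon\|f\|^2 .$$
Since $\sum_c\|P_cf\|^2=\|f\|^2$, some $f'=P_cf$ satisfies (2). ∎

## 4. Proof of Theorem A

It suffices to treat $p=1$. The general case follows by compressing with $p$ and applying the invertibility criterion to $A+1-p$. We use that every sequence of grids has a subsequence converging in each generation.

**Step 1: the kernel.** A *limit operator* of $A\in\mathfrak B$ is any limit of $g_nA(v_n)$ with $(g_n,v_n)\to\infty$.

If $A\in\mathcal K$, all its limit operators vanish. This is clear when $v_n\to\infty$. If $v_n$ is bounded, then $g_n\to\infty$, so $U_{g_n}^*f\to0$ weakly for $f$ on a surviving sheet. Compactness then gives the claim.

Conversely, suppose all limit operators vanish. Rescaling by $g_Q$ and applying Lemma 2 gives $\|A(v)\Delta_Q\|\to0$ as $(Q,v)\to\infty$. By (1), $\Phi_M(A)\in\mathcal K$, and hence $A\in\mathcal K$.

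Each sequence producing a limit operator of $A$ defines a $*$-homomorphism on $C^*(A)$. We have shown that the joint kernel of these homomorphisms is $C^*(A)\cap\mathcal K$. Injective $*$-homomorphisms are isometric, so
$$\|A+\mathcal K\|=\sup\{\|B\|:\ B\text{ is a limit operator of }A\}. \tag{3}$$

For $A\in\Psi(Z)$, the family $\sigma(A)$ is homogeneous by definition, tame by Lemmas 1 and 2, and compatible by a diagonal argument. Since $Z$ is compact, every limit operator of $A$ is some $\sigma_z(A)$. Thus $\sigma$ embeds $\Psi(Z)/\mathcal K$ isometrically in $\Sigma(Z)$.

**Step 2: quantization.** Let $a\in\Sigma(Z)$. Identify all Haar spaces with one another by translation and dilation. Let $Q_0$ be the centred unit cube on sheet $i$. For a cube $Q'$ on sheet $i'$, let $c_{i'i}(z,Q')$ be the matrix of $\Delta_{Q'}a_z\Delta_{Q_0}$.

This matrix is bounded and continuous in $(z,Q')$. By Tietze's theorem, extend it boundedly and continuously to all $z\in Z$ having sheets $i$ and $i'$. In the standard grid $\mathcal D$, define $A_M\in\mathfrak B$ by
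$$\Delta_{Q'}A_M(v)\Delta_Q=\kappa_M(Q,Q')\,c_{i'i}\big(g_Q\zeta(v),\,g_QQ'\big).$$

Suppose that $(g_n,v_n)\to\infty$, $g_n\zeta(v_n)\to z$ and $g_n\mathcal D\to\mathcal D'$. For $Q,Q'\in\mathcal D'$ on surviving sheets, choose $Q_n,Q_n'\in\mathcal D$ with $g_nQ_n\to Q$ and $g_nQ_n'\to Q'$. Then $g_{Q_n}g_n^{-1}\to g_Q$. So the corresponding blocks converge to $\kappa_M(Q,Q')c_{i'i}(g_Qz,g_QQ')$. By homogeneity of $a$, this says that
$$g_nA_M(v_n)\to\Phi_M^{\mathcal D'}(a_z).$$

By Lemma 3, this limit is within $\varepsilon_M$ of $a_z$, where $\varepsilon_M\to0$ independently of $z$ and $\mathcal D'$. By (3), $(A_M)$ is Cauchy modulo $\mathcal K$. Let $A\in\mathfrak B$ represent its limit.

Along any sequence with $g_n\zeta(v_n)\to z$, every limit operator of $A$ is within $\|A-A_M+\mathcal K\|+\varepsilon_M$ of $a_z$, for all $M$. Hence $A\in\Psi(Z)$ and $\sigma(A)=a$.

**Step 3: invertibility.** Let $a\in\Sigma(Z)$ have every $a_z$ invertible. We claim that the inverses are uniformly bounded.

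Otherwise there are $z_n$ and unit vectors $f_n$ with $\|a_{z_n}f_n\|^2\le2^{-n}$. Apply (2) successively with $\varepsilon=2^{-n},\dots,2^{-1}$. This gives unit vectors $f_{n,n},\dots,f_{n,1}$ with decreasing Haar supports and
$$\|a_{z_n}f_{n,k}\|^2\le2^{1-k}.$$
The support of $f_{n,k}$ has diameter bounded in terms of $k$ alone.

Choose $Q_n$ in the support of $f_{n,1}$, and rescale everything by $g_{Q_n}$. Pass to a diagonal subsequence along which the points converge to some $z\in Z_\infty$, the grids converge, and each $f_{n,k}$ converges to a unit vector $f^{(k)}\in H_{F_z}$. This is possible because $f_{n,k}$ involves boundedly many cubes, at bounded distance from $(0,1)$. Then $\|a_zf^{(k)}\|^2\le2^{1-k}$ for all $k$, a contradiction.

So $a$ is invertible in the product of the algebras $\mathcal B(H_{F_z})$, and hence in its $C^*$-subalgebra $\Sigma(Z)$. The converse is trivial. Applying the criterion to $\|a\|^2-a^*a$ shows that $\sup_z\|a_z\|$ is attained. ∎

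## 5. Proof of Theorem B

Besides monotonicity and definable choice [vdD], we use the following published results.

- **(O1)** A definable set is a finite disjoint union of graphs of definable Lipschitz maps over definable open subsets of linear subspaces, in orthogonal coordinates [KP; PR, §2].
- **(O2)** A bounded definable function $b$ on $\mathbb R^d$ is $C^1$ off a closed definable set $S$ of dimension $<d$, with $|\nabla b|\le C/\operatorname{dist}(\cdot,S)$ [KP; PR, §2].
- **(O3)** A pointwise bounded sequence of functions from one definable family has a definable pointwise limit along any ultrafilter. This follows from the definability of types over $\mathbb R$ [MaS].
- **(CZ)** Let $k$ be as in Theorem B, and let $\Gamma,\Gamma'$ be $d$-dimensional Lipschitz graphs. The maximal truncated singular integral is bounded from $L^s(\Gamma)$ to $L^s(\Gamma')$ for $1<s<\infty$, and principal values exist almost everywhere. The bound depends only on $k$, $s$, the dimensions and the Lipschitz constants. This is David's extension of the Coifman–McIntosh–Meyer theorem [D, Parts II–III].

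### 5.1. The compactification

By (O1), up to a null set $X$ is a disjoint union of sets $F_i(E_i)$. McShane's formula extends each $F_i$ definably to $\mathbb R^d$, and this gives a frame. Multiplication by $a_0=1_{E_i}(\operatorname{Jac}F_i)^{1/2}$ identifies $L^2(X,\mathcal H^d)$ with $pH_F$.

For a point $u$ on sheet $i$ and any sheet $j$, put
$$u^*=\pi_jF_i(u),\qquad n_{ij}(u)=F_i(u)-F_j(u^*)\in\ker\pi_j,\qquad \nu_{ij}=n_{ij}/|n_{ij}|,$$
with $\nu_{ij}=0$ where $n_{ij}=0$.

The *marks* are the bounded functions $1_{E_i}$, $a_0,\dots,a_l$ (extended by zero) and $\nu_{ij}$. The group $G$ acts on them by change of variable. Marked frames converge if the frames converge and the marks belonging to surviving sheets converge in $L^1_{\rm loc}$. This convergence is metrizable, as for hulls.

Let $\zeta$ be the marked frame of $X$, and put $Z=\overline{G\zeta}$. For $z\in Z$, almost everywhere we have $|\nu_{ij}|\in\{0,1\}$, and $\nu_{ij}=n_{ij}/|n_{ij}|$ wherever $n_{ij}\ne0$. Where two sheets have merged, $\nu_{ij}$ records the direction of approach.

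By (O1) and (O2), each sheet of $\zeta$ carries a closed definable set $S_i$ with two properties:

- **(S1)** For $0<t\le1$, the part of $S_i$ in any cube of side $\ell$ can be covered by $Ct^{1-d}$ balls of radius $t\ell$.
- **(S2)** Off $S_i$, the marks and $\nabla F_i$ are locally Lipschitz, with gradient at most $C/\operatorname{dist}(\cdot,S_i)$.

Both properties are $G$-invariant. Divide a cube of side $\ell$ into subcubes of side $2^{-m}\ell$, and discard those within $2^{-m/2}\ell$ of $S_i$. This shows that
$$\text{the marks oscillate by }O(2^{-m/2})\text{ on all subcubes outside a set of measure }O(2^{-m/2}\ell^d). \tag{4}$$

**Lemma 4.** *$Z$ is compact. Every $z\in Z$ is definable and satisfies (S1) and (S2) with uniform constants. For $z_0\in Z$, every point of $\overline{Gz_0}$ is a limit of $\gamma(t)z_0$ along a definable arc. The set $Z_\infty$ is as described in part 2 of Theorem B.*

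*Proof.* Given a sequence $g_n\zeta$, pass to a subsequence along which the frames converge and the rescaled sets $S_i$ converge locally in the Hausdorff sense. The limit sets $S_i^\infty$ satisfy (S1), so they are null. By Arzelà–Ascoli, we may assume that the marks and $\nabla F_i$ converge locally uniformly off $S_i^\infty$. This gives compactness and (S2).

By (O3), the limit frame and marks are definable. So are the sets $S_i^\infty$, by (O3) applied to the truncated distance functions.

Let $z$ be this limit. Call $g$ *$t$-close* if both of the following hold:

- the maps and marks of $g\zeta$ and $z$ differ by less than $t$ on $\{|u|<1/t,\ \operatorname{dist}(u,S_i^\infty)>t\}$, for the surviving sheets;
- $|(gF)_i(0)|>1/t$ for the other sheets.

This is a definable condition on $(t,g)$, and $g_n$ satisfies it for large $n$. Definable choice gives an arc with $\gamma(t)\zeta\to z$. If $g_n\to\infty$, add the condition $|x|+r+1/r>1/t$. The same argument works with $z_0$ in place of $\zeta$.

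Conversely, along a definable arc each $|(\gamma(t)F)_i(0)|$ has a limit in $[0,\infty]$, by monotonicity. For the same reason, the surviving maps and marks have pointwise limits. So $\gamma(t)\zeta$ converges. ∎

Multiplication by a scalar mark satisfies Lemma 1(b): condition (i) is trivial, and (ii) follows from (4). Such multipliers therefore lie in $\Psi(Z)$, and their symbols are the limit marks. In particular $p\in\Psi(Z)$, and part 2 follows from Theorem A.

### 5.2. Singular integrals

For $\nu\in\ker\pi_j$ and a matrix $D$ with $\pi_jD=\mathrm{id}$, define
$$J(\nu,D)=\tfrac12\int_{\mathbb R^d}\big[k(\nu-Dw)+k(\nu+Dw)\big]\,dw .$$
For bounded $D$ we have $|\nu\pm Dw|\gtrsim|\nu|+|w|$. Since $k$ is odd, the integrand is $O(|w|^{-d-1})$ at infinity, and $J(0,D)=0$. Also $J(\lambda\nu,D)=J(\nu,D)$ for $\lambda>0$.

For $z\in Z$, define $T^z$ on $H_{F_z}$ by
$$T^z_{ij}f(u)=\mathrm{p.v.}\!\int k\big(F_i(u)-F_j(w)\big)f(w)\,dw+1_{\{n_{ij}(u)=0\}}\,J\big(\nu_{ij}(u),\nabla F_j(u^*)\big)f(u^*). \tag{5}$$
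The map $u\mapsto u^*$ is bi-Lipschitz on $\{n_{ij}=0\}$. Together with (CZ), this shows that $T^z$ is uniformly bounded on $L^2$ and $L^4$. Clearly $T^{gz}=gT^z$.

For $z=\zeta$ the jump term vanishes, and $T_k$ corresponds to $a_0T^\zeta a_0$. Part 1 is therefore a consequence of the next lemma.

**Lemma 5.** *The map $z\mapsto T^z$ is continuous on $Z$, and $T^\zeta$ is tame.*

*Proof.* Take cubes $Q$ on sheet $j$ and $Q'$ on sheet $i$, of equal side. By equivariance we may take the side to be $1$. We approximate $T^z_{ij}1_Q$ on $Q'$, uniformly in $z$.

Fix a smooth radial function $\chi$, equal to $1$ near $0$ and supported in the unit ball. Put $k_t=\chi(\cdot/t)k$, and let $0<t<1/4$. Write $n=n_{ij}(u)$ and $\nu=\nu_{ij}(u)$.

*The far part.* The function
$$f_t(u)=\int_Q(k-k_t)\big(F_i(u)-F_j(w)\big)\,dw$$
is $O(\log(1/t))$ and has Lipschitz constant $O(1/t)$, because $|F_i(u)-F_j(w)|\ge|u^*-w|$.

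*The model for the near part.* For $y\in\ker\pi_j$, put
$$\Theta(y,\nu,D)=J(\nu,D)-\tfrac12\int\big[(k-k_1)(y-Dw)+(k-k_1)(y+Dw)\big]\,dw .$$
For $|\nu|\in\{0,1\}$ and bounded $D$, the function $\Theta$ is bounded and Lipschitz. This follows by differentiating under the integral, using the oddness of $k-k_1$ for $|w|\gg|y|$.

If $n\neq0$, then $\Theta(n/t,\nu,D)=\int k_t(n-Dw)\,dw$. If $n=0$, then $\Theta(0,\nu,D)=J(\nu,D)$.

Let $D_t(u)$ be the matrix of difference quotients of $F_j$ at $u^*$, with step $t$ in the coordinate directions. Let $\psi_t=\min(1,\operatorname{dist}(\cdot,\mathbb R^d\setminus Q)/t)$. Our approximation is
$$h_t^z(u)=f_t(u)+\psi_t(u^*)\,\Theta\big(n/t,\nu,D_t(u)\big).$$

*The error.* There are three cases.

(a) Suppose $|n|>(1+\sqrt dL)t$. Then the near part, the jump and $\Theta$ all vanish, so there is no error.

(b) Suppose $\operatorname{dist}(u^*,S_j\cup\partial Q)>2\sqrt t$. On $B(u^*,t)$, the function $1_Q$ equals the constant $\psi_t(u^*)$, and $|\nabla^2F_j|\lesssim t^{-1/2}$.

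In the near part, replace $F_j(u^*+w)-F_j(u^*)$ by $\nabla F_j(u^*)w$. The segment joining the two arguments of $k_t$ projects under $\pi_j$ to $-w$. So the error is at most
$$C\int_{|w|<t}|w|^{-d-1}\,t^{-1/2}|w|^2\,dw\lesssim\sqrt t .$$
When $n=0$, the two regions excluded at radius $\delta$ in the principal values differ by measure $O(t^{-1/2}\delta^{d+1})$, which does not affect the limit. The linearized principal value is then zero by oddness.

Finally, $|D_t(u)-\nabla F_j(u^*)|\lesssim\sqrt t$. Thus $T_{ij}^z1_Q(u)=h_t^z(u)+O(\sqrt t)$ in this case.

(c) For the remaining $u\in Q'$, (S1) shows that $u^*$ lies in one of $O(t^{(1-d)/2})$ balls of radius $O(\sqrt t)$. Since $u=\pi_iF_j(u^*)+O(t)$, these $u$ form a set of measure $O(\sqrt t)$.

On the set in (c), use Hölder's inequality and the $L^4$ bound. Altogether,
$$\|T^z_{ij}1_Q-h^z_t\|_{L^2(Q')}\lesssim t^{1/8}\log(1/t)\qquad\text{uniformly in }z. \tag{6}$$

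*Conclusion.* For fixed $t$, the map $z\mapsto h_t^z\in L^2(Q')$ is continuous, by dominated convergence. By (6), so is $z\mapsto T^z_{ij}1_Q\in L^2(Q')$. Indicators of cubes span a dense subspace, so $z\mapsto T^z$ is continuous.

For tameness we check Lemma 1(b). Condition (i) is the gradient bound on $k$. For (ii), small $m$ is trivial; for $m>4$ take $t=2^{-m/2}$. The function $h_t^z$ has Lipschitz constant $O(1/t)$ in $u$ for fixed $\nu$, and $O(1)$ in $\nu$. By (4), it oscillates by $O(2^{-m/2})$ on all subcubes outside a set of measure $O(2^{-m/2})$. It is $O(m)$ everywhere. With (6), this gives (ii) with $\varepsilon=1/17$.

The adjoint of $T^\zeta$ is the operator of the same form with kernel $-\bar k$, so it satisfies the same estimates. ∎

### 5.3. The hierarchy

The following argument is related to Federer's dimension reduction and to the subgroups of Peterzil–Steinhorn [PeS].

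Let $z'\in\overline{Gz}\setminus Gz$. By Lemma 4, $z(t)=\gamma(t)z\to z'$ along a definable arc, which is $C^1$ for small $t$. The stabilizer of $z(t)$ has Lie algebra $\mathfrak g_t=\operatorname{Ad}(\gamma(t))\mathfrak g_z$.

Fix an inner product on the Lie algebra of $G$. Let $\xi(t)$ be the component of $\gamma'\gamma^{-1}$ orthogonal to $\mathfrak g_t$. Both $\mathfrak g_t$ and $\xi(t)$ are definable in $t$. Solve in $G_z$ the equation
$$h'h^{-1}=\operatorname{Ad}(\gamma^{-1})(\xi-\gamma'\gamma^{-1})\in\mathfrak g_z .$$
Then $\beta=\gamma h$ satisfies $\beta(t)z=z(t)$ and $\beta'\beta^{-1}=\xi$.

If $\int_0|\xi|\,dt$ were finite, $\beta(t)$ would converge in $G$, and then $z'\in Gz$. So the integral diverges. By monotonicity, $\xi\ne0$ near $0$, and there are limits $\xi/|\xi|\to\xi_0$ and $\mathfrak g_t\to\mathfrak l$. We have $\dim\mathfrak l=s(z)$ and $\xi_0\perp\mathfrak l$. Continuity of the action gives $\mathfrak l\subset\mathfrak g_{z'}$.

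Given $c>0$, choose $t'<t$ with $\int_{t'}^t|\xi|=c$. As $t\to0$, we have $\beta(t)\beta(t')^{-1}\to\exp(c\xi_0)$. Passing to the limit in $z(t)=\beta(t)\beta(t')^{-1}z(t')$ gives $\exp(c\xi_0)z'=z'$. Thus $\xi_0\in\mathfrak g_{z'}$, and $s(z')>s(z)$.

A connected subgroup of $G$ is a translation group $W$, possibly together with the dilations about one point. If it fixes a sheet $F_i$, then $\pi_i$ is injective on $W$, so $\dim W\le d$.

If $s(z)=d+1$, all sheets parametrize one affine $d$-plane. The symbol commutes with the translations and dilations of this plane, so it is a homogeneous matrix Fourier multiplier. This proves part 3, and with it Theorem B. ∎

## 6. Proof of Theorem C

We recall the recursive definition in [NSS, §5]. After a partition of unity, an operator with parameter $v$ is a finite sum of terms of three kinds:

1. smooth compact-valued families, rapidly decreasing in $v$ together with all derivatives;
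2. ordinary zero-order pseudodifferential operators with parameter, in interior charts;
3. cut-offs of operators $P(x,r,rv,-ir\partial_x,ir\partial_r+i(n+1)/2)$ in charts $\mathbb R^m\times K_\Omega$. Here $K_\Omega$ is the cone over an $n$-dimensional stratified manifold $\Omega$ of smaller length. The family $P(x,r,\cdot)$ is an operator with parameters on $\Omega$, smooth and compactly supported in $(x,r)$.

Derivatives of order $a$ in the parameters $v$ are $O((1+|v|)^{-a})$ in operator norm.

Distances on stratified manifolds will be truncated at $1$. Let $\rho$ be the truncated distance to the singular set, so that $\rho\asymp r\rho_\Omega$ in a cone chart.

### 6.1. Elementary operators

Call $A=\sum_\alpha A_\alpha$ *elementary with constant $C$* if the following hold. Each $A_\alpha$ is supported in $K_\alpha\times K_\alpha$, where the $K_\alpha$ are compact subsets of the regular part with overlap at most $C$. There are numbers $r_\alpha$ with $\operatorname{diam}K_\alpha\le Cr_\alpha$ and $C^{-1}r_\alpha\le\rho\le Cr_\alpha$ on $K_\alpha$. Finally, $B=A_\alpha$ and $B=A_\alpha^*$ satisfy
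$$\|B\|_{L^4\to L^4}\le C,\qquad \|\nabla Bf\|_2\le C\|\nabla f\|_{L^2(K_\alpha)}+Cr_\alpha^{-1}\|f\|_{L^2(K_\alpha)},$$
$$|\nabla_x^aB(x,y)|\le C\operatorname{dist}(x,y)^{-d-a}\qquad(a=0,1;\ x\ne y).$$

All subsums are uniformly bounded on $L^4$, and on $L^2$ by duality and interpolation.

The class is preserved by multiplication by bounded functions with gradient $O(1/\rho)$. This covers cut-offs. It also covers the ratios between the volume form and its local models, which are smooth and positive on the resolving manifold with corners.

**Lemma 6.** *Let $A\in\Psi(V,\mathcal M)$ and $\varepsilon>0$. There is a $C$ such that every $A(v)$ is within $\varepsilon$ of an elementary operator with constant $C$.*

*Proof.* Consider operators with parameters that also depend smoothly on auxiliary variables. Call a set of them *bounded* if:

- their recursive representations use the same charts and cut-offs;
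- all estimates hold uniformly, also for derivatives in the auxiliary variables;
- at each stage, the terms of kind 1 take values in a fixed compact set of compact operators.

A single operator, with auxiliary variables in a compact set, is bounded. Boundedness is preserved by substitutions in the auxiliary variables with bounded derivatives. It is also preserved by uniformly invertible linear changes of the parameters whose coefficients are bounded with all derivatives.

We prove a stronger statement by induction on the length of $\Omega$. *Let $P(y;w,\eta)$, $y\in\mathbb R^k$, range over a bounded set of operators on $\Omega$ with parameters $(w,\eta)$, and let $\varphi,\psi\in C_c^\infty(\mathbb R^k)$. Then the operators $\varphi P(y;w,D_y)\psi$ on $\mathbb R^k\times\Omega$ are uniformly approximable by elementary ones.* The lemma is the case $k=0$.

We use the operator-valued Calderón–Vaillancourt theorem. It bounds the norm of an operator by the suprema of finitely many derivatives of its symbol.

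*Kind 1.* Choose a finite-rank projection $\Pi$, with range in the test functions on the regular part of $\Omega$, such that $P-\Pi P\Pi$ is uniformly small. Its derivatives are bounded independently of $\Pi$, so by interpolation any finite number of them are small too. Hence its quantization has small norm. The quantization of $\Pi P\Pi$ has a uniformly smooth kernel with compact support in the regular part. It is therefore elementary.

*Kind 2.* The symbols form a bounded subset of $S^0_{1,0}$ in an interior chart. The three required estimates are standard.

*Kind 3.* Let $\Omega'$ be the link. Absorb $y$ into $x$, put $r=e^{-t}$, and pass unitarily to $L^2(dx\,dt;L^2(\Omega'))$. Apart from cut-offs, we obtain an operator $A$ with symbol
$$P'(x,e^{-t},e^{-t}w,e^{-t}\xi,\tau).$$
This symbol vanishes for $t\ll0$, and all its derivatives are bounded.

Take a partition of unity $\varphi_W$ adapted to boxes $W$ with $|t-j|<1$ and with $x$-side comparable to $e^{-j}$. The iterated commutators of $A$ with $t$ are bounded. After a cut-off on the left to $|t-j|<1$, so are its iterated commutators with $e^jx$, uniformly in $j$.

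Hence the blocks of $A$ between two $t$-layers decay rapidly in $|j-j'|$. For bounded $|j-j'|$, the blocks between boxes decay rapidly in $e^j|x_W-x_{W'}|$. Applying Schur's test first to layers and then to boxes, we approximate $A$ uniformly by $\sum\varphi_WA\varphi_{W'}$, summed over pairs with both quantities bounded.

Substitute $x=x_W+e^{-j}x'$, $t=j+t'$ and $w'=e^{-j}w$. Apart from cut-offs, each block now has the symbol
$$P'(x_W+e^{-j}x',\,e^{-j-t'},\,e^{-t'}w',\,e^{-t'}\xi',\,\tau)$$
on a fixed bounded box. These symbols form a bounded set on $\Omega'$. By induction, the blocks are uniformly approximable by elementary operators, which we cut off to a slightly larger box.

Scaling back multiplies distances and $\rho$ by $e^{-j}$, up to constants. The elementary estimates are invariant under this scaling. The enlarged boxes have bounded overlap. So the sum of the approximations is elementary, and the total error is at most a fixed multiple of the largest block error. ∎

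### 6.2. The sheeted set

There are finitely many compact convex polytopes $P_i^0\subset P_i\subset\mathbb R^d$, bi-Lipschitz embeddings $\phi_i:P_i\to\mathcal M$, and bounded functions $\theta_i$ on $P_i$, with the following properties.

- The sets $\phi_i(P_i^0)$ cover $\mathcal M$.
- $\phi_i$ is a diffeomorphism from $\operatorname{int}P_i$ onto an open subset of the regular part, and $\rho\circ\phi_i\gtrsim\operatorname{dist}(\cdot,\partial P_i)$.
- The volume density $w_i$ is bounded above and below, and $|\nabla w_i|+|\nabla\theta_i|\lesssim1/(\rho\circ\phi_i)$.
- $\theta_i=1$ almost everywhere on $P_i^0$, and $\theta_i$ vanishes near every point of $\partial P_i$ that is mapped to the regular part.

In smooth charts, take cubes. In a cone chart, take such data $(P',\phi',\theta')$ for the link, and put
$$P=\{(x,r,ru):x\in\text{cube},\ 0\le r\le r_0,\ u\in P'\},\qquad \phi(x,r,ru)=(x,r,\phi'(u)).$$
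Let $\theta$ be $\theta'(u)$ times a cut-off in $(x,r)$, and define $P^0$ in the same way from the smaller sets. The listed properties follow by induction from the form $dx^2+dr^2+r^2d\omega^2$ of the metric. Compactness gives a finite cover.

Extend $\phi_i^{-1}$ to a Lipschitz map $\Lambda_i:\mathcal M\to\mathbb R^d$. Put $\Lambda=(\Lambda_1,\dots,\Lambda_q)$, and let $\pi_i$ be the $i$-th projection of $\mathbb R^{qd}$. Extend $\Lambda\circ\phi_i$ to a Lipschitz section $F_i$ of $\pi_i$. Finally, put
$$E_i=P_i^0\setminus\phi_i^{-1}\Big(\bigcup_{j<i}\phi_j(P_j^0)\Big).$$

The boundary of $E_i$ lies in finitely many bi-Lipschitz images of subsets of $\mathbb R^{d-1}$. So it satisfies (S1), and $p$ is tame by Lemma 1(b).

The bounded map
$$\iota f=\sum_i(\theta_iw_i^{-1/2}f_i)\circ\phi_i^{-1}$$
is unitary from $pH_F$ onto $L^2(\mathcal M)$. Under it, $A$ corresponds to $p\iota^*A\iota p$. By Lemma 6, it remains to check Lemma 1(b) for $B=\iota^*A\iota$ with $A$ elementary. The adjoint of $B$ has the same form.

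*Condition (i).* On $K_\alpha\times K_\alpha$ we have $1/\rho\lesssim1/\operatorname{dist}$. So each term of the kernel of $B$ has gradient $O(\operatorname{dist}^{-d-1})$. The cut-offs $\theta_i$ prevent jumps across $\partial P_i$. Condition (i) now follows from bounded overlap and the Lipschitz bound on $\Lambda$.

*Condition (ii).* Put $t=2^{-m/2}$. Split $B=B_0+B_1$ according to whether $r_\alpha\le t\ell$ or $r_\alpha>t\ell$.

On each sheet $i$, the function $B_01_Q$ is supported within $O(t\ell)$ of $\partial P_i$. This region meets $Q'$ in measure $O(t\ell^d)$. The $L^4$ bound gives $\|B_01_Q\|_{L^2(Q')}\lesssim t^{1/4}\ell^{d/2}$.

Next choose a Lipschitz function $f$ with
$$\|f-1_Q\|_2\lesssim t^{1/2}\ell^{d/2},\qquad \|\nabla f\|_2\lesssim t^{-1}\ell^{d/2-1}.$$
Bounded overlap gives $\|\nabla B_1f\|_2\lesssim t^{-1}\ell^{d/2-1}$. By Poincaré's inequality, $B_1f$ is within $O(2^{-m}t^{-1}\ell^{d/2})$ of its averages on the subcubes of $Q'$. This proves (ii) with $\varepsilon=1/8$.

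Thus $\Psi(V,\mathcal M)\subset p\mathfrak Bp$. The last assertion of Theorem C follows from the hull construction in Section 3. ∎

## 7. Examples

**Tangent cones are not enough.** Let $X$ be the union of the two unit circles centred at $(0,\pm1)$. Let $\mathbf n$ be the outward normal of the two discs, and let
$$Kf(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_X\frac{(x-y)\cdot\mathbf n(y)}{|x-y|^2}f(y)\,d\mathcal H^1(y).$$

Dilating about a fixed point of $X$ other than the origin gives a line, with symbol $0$. Dilating about the origin gives a double line, and by (5) the symbol is $\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}$. So $K-\frac14$ has an invertible limit on every tangent cone.

The arc with centre $(t,0)$ and scale $t^2$ gives two parallel lines at distance $1$. The symbol there is the Fourier multiplier
$$\tfrac12e^{-|\xi|}\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
whose spectrum is $[-\frac12,\frac12]$. By Theorem B, $K-\frac14$ is not Fredholm.

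**Curved models occur.** On the surface $x_1x_2=x_3^3$, the arc with centre $(0,0,t)$ and scale $t^{3/2}$ gives the hyperbolic cylinder $\{x_1x_2=1\}\times\mathbb R$. It is invariant under a line of translations and under no dilation.

**Layer potentials.** The normal to the boundary of a bounded subanalytic domain is a bounded definable function. So part 2 of Theorem B describes the $L^2$ essential spectrum and the essential norm of the double layer operator for every such domain, Lipschitz or not, in every dimension.

## References

- [AG] P. Albin, J. Gell-Redman, *The index formula for families of Dirac type operators on pseudomanifolds*, J. Differential Geom. 125 (2023).
- [ALN] B. Ammann, R. Lauter, V. Nistor, *Pseudodifferential operators on manifolds with a Lie structure at infinity*, Ann. of Math. 165 (2007).
- [BK] A. Böttcher, Yu. Karlovich, *Carleson Curves, Muckenhoupt Weights, and Toeplitz Operators*, Birkhäuser, 1997.
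- [CHPV] S. Chandler-Wilde, R. Hagger, K.-M. Perfekt, J. Virtanen, *On the spectrum of the double-layer operator on locally-dilation-invariant Lipschitz domains*, arXiv:2301.12208.
- [CNQ] C. Carvalho, V. Nistor, Y. Qiao, *Fredholm conditions on non-compact manifolds: theory and examples*, arXiv:1703.07953.
- [D] G. David, *Wavelets and Singular Integrals on Curves and Surfaces*, Lecture Notes in Math. 1465, Springer, 1991.
- [DLR] C. Debord, J.-M. Lescure, F. Rochon, *Pseudodifferential operators on manifolds with fibred corners*, arXiv:1112.4575.
- [KP] K. Kurdyka, W. Pawłucki, *O-minimal version of Whitney's extension theorem*, Studia Math. 224 (2014).
- [LS] M. Lindner, M. Seidel, *An affirmative answer to a core issue on limit operators*, J. Funct. Anal. 267 (2014).
- [MaS] D. Marker, C. Steinhorn, *Definable types in o-minimal theories*, J. Symbolic Logic 59 (1994).
- [MiS] M. Mitkovski, C. Stockdale, *On the T1 theorem for compactness of Calderón–Zygmund operators*, arXiv:2309.15819.
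- [NSS] V. Nazaikinskii, A. Savin, B. Sternin, *Pseudodifferential operators on stratified manifolds*, arXiv:math/0512025.
- [PeS] Y. Peterzil, C. Steinhorn, *Definable compactness and definable subgroups of o-minimal groups*, J. London Math. Soc. 59 (1999).
- [PR] A. Parusiński, A. Rainer, *Uniform extension of definable $C^{m,\omega}$-Whitney jets*, arXiv:2306.09156.
- [PS] B. Plamenevskii, V. Senichkin, *Representations of $C^*$-algebras of pseudodifferential operators on piecewise smooth manifolds*, Algebra i Analiz 13 (2001).
- [RST] V. Rabinovich, B.-W. Schulze, N. Tarkhanov, *Boundary value problems in oscillating cuspidal wedges*, Rocky Mountain J. Math. 34 (2004).
- [SW] J. Špakula, R. Willett, *A metric approach to limit operators*, arXiv:1408.0678.
- [vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
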